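\documentclass[preprint,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\mc{\mathcal}
\def\ol{\overline}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Classification of supersymmetric vacua and RG flows\\ in $N=6$ gauged supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the supersymmetric flat domain walls of four-dimensional $N=6$ supergravity with $SO(6)$ gauge group, keeping all thirty scalars and assuming no residual symmetry. One Killing spinor forces a hidden reflection symmetry, which reduces the BPS equations to a pair of coupled Euler tops for complex $3\times3$ matrices. We use this to prove that there are exactly two supersymmetric vacua, with $N=6$ and $N=1$, and exactly one supersymmetric wall between vacua. RG flows from the $N=6$ vacuum, together with a choice of Killing spinor, are parametrized by $\mathbb{C}^5$. They preserve $N=1,2,4$ or $6$ supersymmetry according to an algebraic test on the leading coefficient of the scalars. All flows with $N>2$ are given in closed form. Among them is an $SU(2)$ symmetric family with $N=4$, for which we determine exactly when the singularity is acceptable. We also prove that every supersymmetric wall without pseudoscalars preserves $N=6$.
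\end{abstract}
\maketitle

\section{Introduction}
Domain walls of gauged supergravity describe RG flows of strongly coupled field theories through the AdS/CFT correspondence \cite{Maldacena}. They are usually found by keeping only the singlets of some subgroup of the gauge group. This makes the BPS equations tractable, but it cannot show that a list of solutions is complete. Here we drop this restriction for $N=6$ supergravity with $SO(6)$ gauge group \cite{Andrianopoli,Borghese}, whose maximally supersymmetric vacuum is dual to the ABJM theory \cite{ABJM}.

The closest earlier work is that of Karndumri and Seeyangnok \cite{KS}. They found $N=6$ flows with up to three real scalars and an $SO(3)$ symmetric family with $N=2$, similar to one in the $N=5$ theory \cite{KM}. They left open whether a wall without pseudoscalars must preserve $N=6$. Other solutions are known from the $N=8$ theory. Its Cartan sector contains the Coulomb branch flows \cite{CGLP} and their complex versions \cite{PW,PTW}. An $N=1$ vacuum with $U(1)^2$ symmetry was discovered numerically in \cite{Fischbacher}. It was constructed analytically in \cite{FPW}, together with a numerical flow to it, and was observed in \cite{BFIS} to lie in the $N=6$ truncation. It is one of the five known supersymmetric vacua of the $N=8$ theory \cite{PV}. All these solutions come from truncations or numerical searches.

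With all thirty scalars kept, and up to gauge transformations and changes of coordinates, we prove the following.
\begin{enumerate}
\item Every supersymmetric flat wall is a solution of the $3\times3$ matrix equations \eqref{tops}.
\item The only supersymmetric vacua are the $N=6$ vacuum and the $N=1$ vacuum of \cite{FPW}. Exactly one non-constant supersymmetric wall approaches vacua at both ends.
\item Flows from the $N=6$ vacuum with a marked Killing spinor are in bijection with $\mathbb{C}^5$. They have $N\in\{1,2,4,6\}$, and $N=1$ holds on an open set.
\item Every flow with $N>2$ is given by \eqref{abelian} or \eqref{N4sol}. Every supersymmetric wall without pseudoscalars has $N=6$.
\end{enumerate}

Section \ref{sugra} sets up the theory and its BPS equations, and section \ref{reduction} reduces them to matrix form. Vacua are classified in section \ref{vacua} and RG flows in section \ref{flows}. Section \ref{conclusion} contains our conclusions.

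\section{$N=6$ gauged supergravity and its BPS equations}\label{sugra}
We treat the theory as the truncation of $SO(8)$ gauged supergravity \cite{dWN} to singlets of the $SU(2)$ acting on the gravitino indices $7,8$ \cite{Andrianopoli,Borghese}. In terms of the coupling $g$ of \cite{KS} we set $4g=1$. Then $e^{-1}\mc{L}=\frac12R-|\partial\phi|^2-V$, and the $N=6$ vacuum has unit radius and $V_0=-3$.

A dot denotes the complex bilinear product, and two-forms are identified with matrices by $a\wedge b=ab^T-ba^T$. We fix an orthonormal basis $e_i,\tilde e_i$, $i=1,2,3$, of $\mathbb{R}^6$, with orientation $\tilde e_1\wedge e_1\wedge\tilde e_2\wedge e_2\wedge\tilde e_3\wedge e_3$. We abbreviate $c_i=\cosh\varphi_i$ and $s_i=\sinh\varphi_i$.

\subsection{Scalar fields}
The group $SO^*(12)$ acts on pairs $(x,y)\in\mathbb{C}^6\oplus\mathbb{C}^6$, preserving $x\cdot y$ and the Hermitian form $h=x^\dagger x-y^\dagger y$. A point of $SO^*(12)/U(6)$ is a subspace
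\begin{equation}
L=\{(x,Zx)\},\qquad Z^T=-Z,\qquad Z^\dagger Z<1 ,
\end{equation}
and a coset representative is an orthonormal basis of $L$. The scalars are $\re Z$ and the pseudoscalars are $\im Z$. We define $G=(1-Z^\dagger Z)^{-1}$, which obeys $ZGZ^\dagger=\bar G-1$. On $Z=\sum_i\tanh\varphi_i\,\tilde e_i\wedge e_i$ the scalar metric is $\sum_id\varphi_i^2$.

A gauge transformation $O\in SO(6)$ acts as $Z\to OZO^T$. There is also a discrete symmetry. If $O\in O(6)$ has $\det O=-1$, then $\mathrm{diag}(O,1,-1)$ lies in $SO(8)$. Since $Z_{AB}$ corresponds to $\phi_{AB78}$, this element acts as
\begin{equation}
Z\to-OZO^T,\qquad \epsilon\to O\epsilon .\label{reflection}
\end{equation}

\subsection{Killing spinors}
We take
\begin{equation}
ds^2=e^{2A(r)}dx^2_{1,2}+dr^2
\end{equation}
with $r$-dependent scalars and vanishing vector fields. The chiral spinors have a constant basis obeying $\gamma_{\hat r}\eta=\eta^*$, and the Killing spinor equations decouple in this basis. It is therefore enough to consider $\epsilon=e^{A/2}v(r)\eta$ with $v\in\mathbb{C}^6$. The solutions $v$ form a real vector space, whose dimension is the number $N$ of three-dimensional supersymmetries.

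Let $A_1$ and $A_2$ be the fermion shifts. For a gauge generator $T$, let $\mc{Q}_T$ and $k_T$ be the compact and non-compact parts of $T$ dressed with the coset representative. We use the standard identities \cite{dWN,dWST,Borghese}
\begin{equation}
\mc{F}^{kl,IJ}\mc{Q}_{IJ\,i}{}^j\propto A_{2i}{}^{jkl}+2A_1^{j[k}\delta^{l]}_i,\qquad
\delta A_1^{ij}\propto A_2^{(i}{}_{klm}\,\delta\phi^{j)klm} .\label{identities}
\end{equation}
Here $\mc{F}$ is the electric block of the coset representative. It is invertible, and equals the identity at $Z=0$. Let $S(v,v')\propto A_{1ij}v^iv'^j$ be normalized to $v\cdot v'$ at $Z=0$. For a unit vector $v$ define
\begin{equation}
\mc{W}=S(v,v),\qquad w=\re\mc{W},\qquad \mu_T=-iv^\dagger\mc{Q}_Tv .
\end{equation}

Choose a local frame in which $v$ points along the first axis, and let $a,b,c=2,\ldots,8$. The gravitino variations give $A_1^{1a}=0$, $A'=\mc{W}$ and $D_rv=0$. The variations $\delta\chi^{1ab}$ give $A_{2\,1}{}^{1ab}=0$. By the first identity in \eqref{identities}, $A_1^{1a}$ and $A_{2\,1}{}^{1ab}$ together are an invertible linear function of $\mu$. The components of $\mu$ outside $so(6)$ vanish identically in the truncation.

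The variations $\delta\chi^{abc}$ set the components $1abc$ of $\phi'$ proportional to $A_{2\,1}{}^{abc}$. These components are complex coordinates on the whole tangent space. By the second identity, $d\mc{W}$ is linear in them or in their conjugates, and $\phi'$ is a fixed multiple of $\nabla w$. The gradient is taken with $v$ parallel. The constants are fixed by the $SO(2)\times SO(4)$ flow of \cite{KS}, which has $A'=\cosh\varphi$ and $\varphi'=-\sinh\varphi$. The BPS conditions are thus
\begin{eqnarray}
&&\phi'=-\nabla w,\qquad D_rv=0,\qquad A'=w,\label{flow}\\
&&\mu=0,\qquad \im\mc{W}=0 .\label{constraints}
\end{eqnarray}
A superpotential accompanied by a moment map is the familiar structure of $N=1$ backgrounds; compare \cite{CDF,ASTW}. The equations are invariant under $r\to-r$, $v\to iv$.

The flow \eqref{flow} preserves the constraints. The gradients of $\re\mc{W}$ and $\im\mc{W}$ are orthogonal, so $\im\mc{W}$ is constant. Gauge invariance gives $d\mc{W}(k_T)\propto S(v,\mc{Q}_Tv)$. The Maurer--Cartan equation makes $\mu_T'$ proportional to the imaginary part of the Hermitian product of $k_T$ and $\phi'$. Hence
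\begin{equation}
\mu_T'=-2\im S(v,\mc{Q}_Tv)=-2w\mu_T-2\im S\big(v,(\mc{Q}_Tv)_\perp\big),\label{muprime}
\end{equation}
where $\perp$ is the part orthogonal to $v$. The coefficient is fixed near the $N=6$ vacuum, where $Z\sim e^{-r}$ and $\mu_T$ is quadratic in $Z$ if $Tv=0$. The last term involves only $A_1^{1a}$, so \eqref{muprime} is linear and homogeneous in $\mu$.

The field equations also follow. The gauge currents are proportional to $\re d\mc{W}(k_T)$, which vanishes. The Ward identity reads
\begin{equation}
V=|\nabla w|^2-3|\mc{W}|^2+O(\mu^2),\label{Ward}
\end{equation}
and gives the Einstein equations. Its derivative gives $D_r\phi'+3A'\phi'=\frac12\nabla V$. In that step the commutator of two derivatives rotates $v$, and $w$ is stationary under such rotations when \eqref{constraints} holds.

Finally we make $\mu$ explicit. In the symmetric gauge, identify $v$ with the unit vector $\xi=(x,y)=(G^{1/2}v,ZG^{1/2}v)$ in $L$. A generator acting on $L$ as $X$ acts on $v$ as $X-\frac14\tr X$. The trace term follows from tracelessness in $su(8)$ and from $\phi^{AB78}\in\Lambda^2L$. The projector onto $L$ has diagonal blocks $G$ and $1-\bar G$, so
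\begin{equation}
i\mu_T=x^\dagger Tx-y^\dagger Ty-\tfrac12\tr(GT).\label{mu}
\end{equation}
Therefore $\mu=0$ if and only if the Hermitian matrix
\begin{equation}
R=G-\tfrac12-2xx^\dagger-2\bar yy^T\label{R}
\end{equation}
is real.

\section{Reduction to $3\times3$ matrices}\label{reduction}

\subsection{A hidden reflection symmetry}
We show that if $R$ is real, there is an orthogonal splitting
\begin{equation}
\mathbb{R}^6=\fa\oplus\fb,\qquad \dim\fa=\dim\fb=3,\qquad x\in\fa_{\mathbb{C}},\label{split}
\end{equation}
such that $Z$ maps each of $\fa_{\mathbb{C}}$ and $\fb_{\mathbb{C}}$ into the other.

Let $\Pi_L$, $\Pi_\xi$ and $\Pi_{\tilde\xi}$ be the $h$-orthogonal projectors onto $L$, $\xi$ and $\tilde\xi=(-\bar y,\bar x)\in L^\perp$. Consider
\begin{equation}
\mc{J}=\Pi_L-\tfrac12-2\Pi_\xi+2\Pi_{\tilde\xi}=\begin{pmatrix}R&-\Xi^\dagger\\ \Xi&-R\end{pmatrix},\qquad
\Xi=ZG-2yx^\dagger+2\bar xy^T=-\Xi^T .
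\end{equation}
The relations $\mc{J}^2=\frac14+2\Pi_\xi+2\Pi_{\tilde\xi}$ and $\mc{J}\xi=-\frac32\xi$ give
\begin{eqnarray}
&&\Xi R-R\Xi=2(yx^\dagger+\bar xy^T),\label{J1}\\
&&\Xi^\dagger\Xi=R^2-\tfrac14-2xx^\dagger+2\bar yy^T,\label{J2}\\
&&\Xi x=(R-\tfrac32)y,\qquad \Xi^\dagger y=(R+\tfrac32)x .\label{J3}
\end{eqnarray}

Decompose $\mathbb{R}^6$ into eigenspaces of $R$, labelled by the eigenvalues $s,t$. The $(s,s)$ block of \eqref{J1} says that the symmetrized product of $y_s$ and $\bar x_s$ vanishes, so one of these vectors is zero. Call the eigenspace odd if $y_s\neq0$ and even otherwise, and put $z_s=x_s+\bar y_s$. For $s\neq t$, \eqref{J1} shows that $\Xi_{st}$ is a multiple of $\bar z_sz_t^\dagger$, and that it vanishes unless the two eigenspaces have opposite parity. Then \eqref{J3} gives $\Xi_{ss}z_s=0$, and \eqref{J2} gives $\Xi_{ss}^\dagger\Xi_{ss}=s^2-\frac14$ on $z_s^\perp$.

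The diagonal blocks are handled by the following fact. \emph{Let $\Xi_0$ be a complex antisymmetric matrix on a real Euclidean space. Suppose that $\Xi_0z=0$ and that $\Xi_0^\dagger\Xi_0$ equals a constant $c$ on $z^\perp$, where $z$ may vanish. Then the space is an orthogonal sum of two real subspaces, exchanged by $\Xi_0$, of which the first contains $\re z$ and $\im z$.}

We prove this by induction on the dimension. If $z=0$, then $\re\Xi_0$ and $\im\Xi_0$ commute and can be brought to $2\times2$ blocks together, which gives the splitting. If $z$ is a multiple of a real vector, apply this to $z^\perp$. Otherwise $\re z$ and $\im z$ span a plane $\Pi$. Let $z'\in\Pi_{\mathbb{C}}$ be a unit vector orthogonal to $z$, and put $m=\Xi_0z'$. The form $\Xi_0$ vanishes on $\Pi\times\Pi$, so $m\perp\Pi$ and
\begin{equation}
\Xi_0=mz'^\dagger-\bar z'm^T+\Xi_0',\qquad \Xi_0'^\dagger\Xi_0'=c-\bar mm^T,\qquad m^\dagger m=c,
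\end{equation}
with $\Xi_0'$ acting on $\Pi^\perp$. The pair $(\Xi_0',\bar m)$ satisfies the hypothesis. Split $\Pi^\perp$ accordingly, and join $\Pi$ to the summand that does not contain $\bar m$. This completes the induction.

Now let $\fa$ be the sum of the first summands of the even eigenspaces and the second summands of the odd ones, and let $\fb=\fa^\perp$. Then $x\in\fa_{\mathbb{C}}$ and $y\in\fb_{\mathbb{C}}$. The matrix $R$ preserves the two subspaces and $\Xi$ exchanges them. Hence $G$ preserves them and $Z$ exchanges them.

It remains to adjust the dimensions. On $\fa$, the matrix $G-1$ is non-negative with range $U=Z^\dagger\fb_{\mathbb{C}}$. Put $d=\dim U-\dim(U\cap\bar U)$. The form $G-\bar G$ is positive on the $d$-dimensional complement of $\bar U$ in $U+\bar U$, and negative on that of $U$. Its rank is therefore at least $2d$. But $\im G=2\im xx^\dagger$ on $\fa$. So either $d=0$ and $x$ is real up to a phase, or $d\le1$ and $x\in U+\bar U$.

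In both cases $U$ and $x$ lie in the complexification of a real subspace of dimension at most $\dim\fb+1$. Any vector of $\fa$ orthogonal to this subspace is annihilated by $Z$ and may be moved to $\fb$. The same argument applies to $\fb$, with $y$ in place of $x$. Since the total dimension is six, we reach \eqref{split}.

After a gauge transformation, $\fa$ is spanned by the $e_i$ and $\fb$ by the $\tilde e_i$. The reflection of $\fb$ is a symmetry of the type \eqref{reflection}, and it fixes $(Z,v)$ at the chosen point. By uniqueness for \eqref{flow}, it fixes the whole trajectory. Every supersymmetric wall therefore has
\begin{equation}
Z=\sum_{i,j}Y_{ji}\,\tilde e_j\wedge e_i,\qquad v\in\fa_{\mathbb{C}},
\end{equation}
and lies in the submanifold $SU(3,3)/S(U(3)\times U(3))$.

\subsection{Matrix form of the BPS equations}
Choose a frame in $SU(3,3)$ in which $v$ is the first basis vector. Its positive vectors are $E_i=(a_i,b_i)\in\mathbb{C}^3\oplus\mathbb{C}^3$, with $b_i=Ya_i$ and $E_1\propto\xi$. Define two matrices by their columns,
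\begin{equation}
\alpha=(a_1,\bar a_2,\bar a_3),\qquad \beta=(b_1,\bar b_2,\bar b_3).
\end{equation}

The function $\mc{W}$ is the pairing of the embedding tensor with the image of an extremal weight vector of the $\mathbf{912}$ of $E_{7(7)}$. If the $E_i$ are rotated by phases $\theta_i$, then $v$ has weight $\theta_1-\frac12\sum_i\theta_i$, so $\mc{W}$ has weight $\theta_1-\theta_2-\theta_3$. An extremal weight vector generates an irreducible representation of $SU(3,3)$, here the $\mathbf{84}\subset\mathbf{6}\otimes\Lambda^2\bar{\mathbf{6}}$. Thus $\mc{W}$ is linear in $E_1\otimes(\bar E_2\wedge\bar E_3)$.

Only two such functions are invariant under $SO(3)\times SO(3)$, namely $\det\alpha$ and $\det\beta$. For real diagonal $Y$ one has $\mc{W}=c_1c_2c_3+s_1s_2s_3$ \cite{KS}, where our $\varphi_i$ have the opposite sign to those of \cite{KS}. This fixes
\begin{equation}
\mc{W}=\det\alpha+\det\beta .
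\end{equation}
The blocks of $G$ are $\sum_ia_ia_i^\dagger$ and $1+\sum_i\bar b_ib_i^T$. So \eqref{constraints} and the orthonormality of the frame become, with $j,k=2,3$,
\begin{eqnarray}
&&\alpha\alpha^\dagger,\quad \beta\beta^\dagger\quad\textrm{and}\quad\det\alpha+\det\beta\quad\textrm{are real},\label{real}\\
&&\alpha_1^\dagger\alpha_1-\beta_1^\dagger\beta_1=1,\qquad \alpha_j^\dagger\alpha_k-\beta_j^\dagger\beta_k=\delta_{jk},\qquad \alpha_1\cdot\alpha_j=\beta_1\cdot\beta_j .\label{ortho}
\end{eqnarray}

Let $\cof\alpha=(\alpha_2\times\alpha_3,\,\alpha_3\times\alpha_1,\,\alpha_1\times\alpha_2)$. The gradient of $w$ with respect to $E_i$ in the form $h$ is
\begin{equation}
\Gamma_1=\big(\ol{\cof\alpha}_1,-\ol{\cof\beta}_1\big),\qquad \Gamma_j=\big(\cof\alpha_j,-\cof\beta_j\big).
\end{equation}
For a parallel frame, \eqref{flow} says that $E_i'$ is the projection of $\Gamma_i$ onto the negative subspace,
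\begin{equation}
E_i'=\Gamma_i-\sum_lE_l\,h(E_l,\Gamma_i).
\end{equation}
We have $h(E_1,\Gamma_1)=w$ and $h(E_k,\Gamma_j)=w\delta_{jk}$. By \eqref{real}, $\alpha$ is a real matrix times a unitary matrix $u$. Hence $\alpha^T\ol{\cof\alpha}\propto u^Tu$ is symmetric, and likewise for $\beta$. The BPS equations become
\begin{equation}
\alpha'=\ol{\cof\alpha}+\bar\alpha\Lambda-w\alpha,\qquad
\beta'=-\ol{\cof\beta}+\bar\beta\Lambda-w\beta,\qquad A'=w=\det\alpha+\det\beta .\label{tops}
\end{equation}
The only non-zero entries of $\Lambda$ are
\begin{equation}
\Lambda_{1j}=\Lambda_{j1}=\lambda_j=-\big(\alpha^T\ol{\cof\alpha}+\beta^T\ol{\cof\beta}\big)_{1j},\qquad j=2,3 .
\end{equation}
Equivalently, the $\lambda_j$ are the multipliers that preserve the last equation in \eqref{ortho}.

After rescaling $\alpha$ and $\beta$ by $e^A$ and passing to a conformal radial coordinate, \eqref{tops} describes two Euler tops coupled through $\Lambda$. Its solutions obeying \eqref{real} and \eqref{ortho} are all the supersymmetric flat walls. Besides $SO(3)\times SO(3)$, there is a redundancy $U(2)$. It rotates the last two columns of both matrices and multiplies the first by the inverse determinant.

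\section{Supersymmetric $AdS_4$ vacua}\label{vacua}
A supersymmetric vacuum is a constant solution of \eqref{tops}. We may take $w\geq0$, and use the $U(2)$ redundancy to set $\lambda_3=0$ and $\lambda_2=l\geq0$. Then both $\gamma=\alpha$ and $\gamma=-\beta$ solve
\begin{equation}
w\gamma_1=\ol{\gamma_2\times\gamma_3}+l\bar\gamma_2,\qquad
w\gamma_2=\ol{\gamma_3\times\gamma_1}+l\bar\gamma_1,\qquad
w\gamma_3=\ol{\gamma_1\times\gamma_2}.\label{vac}
\end{equation}
Since $\alpha\alpha^\dagger=\re G|_{\fa}\geq1$, the matrix $\alpha$ is invertible. The last equation then gives $w>0$, so there is no supersymmetric Minkowski vacuum.

Suppose first that $l=0$. Then $w\gamma^\dagger\gamma=\ol{\det\gamma}\,\mathbb{I}_3$, so either $\gamma=0$ or $\gamma^\dagger\gamma=w^2\mathbb{I}_3$. By \eqref{ortho}, $\beta=0$ and $w=1$. This is the $N=6$ vacuum.

Now let $l>0$. If $\gamma_3=0$, then $\gamma=0$ or $l=w$. If $\gamma_3\neq0$, the last equation gives $\bar\gamma_3\cdot\gamma_{1,2}=0$. Contracting the first two equations with $\bar\gamma_3$ gives $\gamma_3\cdot\gamma_{1,2}=0$. So $\gamma_3$ is real up to a phase. With $m_\pm=(1,\pm i,0)/\sqrt2$, a rotation brings $\gamma$ to
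\begin{equation}
\gamma_1=p_+m_++p_-m_-,\qquad \gamma_2=q_+m_-+q_-m_+,\qquad \gamma_3=(0,0,i\bar\kappa).
\end{equation}
Equation \eqref{vac} becomes
\begin{equation}
wp_\pm=(l\pm\kappa)\bar q_\pm,\qquad wq_\pm=(l\pm\kappa)\bar p_\pm,\qquad w\kappa=p_+q_+-p_-q_- .
\end{equation}
There are two types of solution.
\begin{itemize}
\item Type I: both pairs $(p_\pm,q_\pm)$ are non-zero. Then $|l\pm\kappa|=w$, so $\kappa$ is imaginary and $w^2=l^2+|\kappa|^2$. The last equation gives $|p_\pm|^2=w^2/2$. Hence $\gamma_1^\dagger\gamma_1=w^2$ and $\gamma_1\cdot\gamma_2=lw$.
\item Type II: only one pair is non-zero, and after a rotation by $\pi$ it is $(p_+,q_+)$. Then $|l+\kappa|=w$, $\gamma_1^\dagger\gamma_1=w|\kappa|$ and $\gamma_1\cdot\gamma_2=w\kappa$. Also $\gamma_1$ is parallel to $\bar\gamma_2$.
\end{itemize}
The vectors $a_i$ are independent, so $\alpha$ is of type I and $l<w$. By \eqref{ortho},
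\begin{equation}
\beta_1^\dagger\beta_1=w^2-1,\qquad \beta_1\cdot\beta_2=lw\neq0 .
\end{equation}
This excludes both $\beta_3=0$ and type I, so $-\beta$ is of type II. Its parameter is $\kappa=l$, and therefore $w=2l$ and $w^2-1=lw$. We obtain
\begin{equation}
w=\sqrt2,\qquad l=\frac1{\sqrt2},\qquad V=-3w^2=2V_0 .
\end{equation}
The three remaining phases are removed by rotations about the two third axes and by the $U(2)$ redundancy. The sign of $\kappa$ for $\alpha$ is removed by a rotation by $\pi$. So there is at most one such vacuum.

To exhibit it, take
\begin{equation}
a_{1,2}=\frac{(c_1,\mp1,0)}{\sqrt2},\quad a_3=(0,0,c_3),\qquad b_1=b_2=\frac{s_1m_+}{\sqrt2},\quad b_3=(0,0,is_3).\label{slice}
\end{equation}
The constraints hold, $\lambda_2=\frac12s_1^2s_3$ and $\lambda_3=0$. Equation \eqref{tops} reduces to
\begin{equation}
\varphi_1'=-\frac{\partial w}{\partial\varphi_1},\qquad \varphi_3'=-\frac{\partial w}{\partial\varphi_3},\qquad w=c_1c_3-\tfrac12s_1^2s_3 .\label{FPWflow}
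\end{equation}
This is the two-scalar superpotential of \cite{FPW}. It is stationary at $c_1=\sqrt3$, $s_3=1/\sqrt2$, where $w=\sqrt2$ and
\begin{equation}
Z_*=\frac1{\sqrt3}\left[(\tilde e_1+i\tilde e_2)\wedge e_1+i\,\tilde e_3\wedge e_3\right].
\end{equation}

The connected stabilizer of $Z_*$ in $SO(6)$ is the $SO(2)$ that rotates $e_3$ and $\tilde e_3$, and it fixes $v$. By the uniqueness just shown, all unit Killing spinors at $Z_*$ lie, up to sign, in one orbit of the stabilizer. They therefore form a finite set, so $N=1$. We conclude that the theory has exactly two supersymmetric vacua.

\section{Holographic RG flows}\label{flows}

\subsection{General solutions}
By an RG flow we mean a supersymmetric wall with $Z\to0$ and $A'\to1$ as $r\to\infty$. In the symmetric gauge $\mc{W}=(1+\frac14\tr Z^\dagger Z)\,v\cdot v+O(Z^3)$ \cite{Borghese}. Every point with $Z=0$ is an equilibrium of \eqref{flow}, and \eqref{constraints} forces $v$ to approach the real unit vectors. At $(Z,v)=(0,n)$ with $n$ real, the linearized equations are $Z'=-Z$ and $v'=0$. So $Z$ decays exponentially and $v$ converges to some $n$.

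The stable manifold of $(0,n)$ is analytic, and its thirty exponents are equal, so there are no resonances. By Poincar\'e's linearization theorem, its trajectories have convergent expansions
\begin{equation}
Z=\varrho Z_{(1)}+\varrho^2Z_{(2)}+\ldots,\qquad v=n+O(\varrho^2),\qquad \varrho=e^{-A},
\end{equation}
with exactly one trajectory for each antisymmetric $Z_{(1)}=P+iQ$.

Let $\pi_n=1-nn^T$, $X=Z_{(1)}n$ and $B=\pi_n\bar Z_{(1)}\pi_n$. For $Tn=0$, the $\varrho^2$ term of \eqref{mu} vanishes if and only if
\begin{equation}
\im(XX^\dagger+BB^\dagger)=0,\qquad\textrm{or equivalently}\qquad \pi_n[P,Q]\pi_n=2\,Qn\wedge Pn .\label{D}
\end{equation}

This condition is also sufficient. Equation \eqref{muprime} has the form $\mu'=(M+O(\varrho))\mu$. The constant matrix $M$ equals $-2$ on the generators that fix $n$, and $0$ on the other five. The first components of $\mu$ are $O(\varrho^3)$ by \eqref{D}. The others are $O(\varrho^2)$ with derivative $O(\varrho^3)$, so they are $O(\varrho^3)$ too. A non-zero solution cannot decay faster than $\varrho^2$, so $\mu=0$. Also, $\im\mc{W}$ is constant and tends to zero.

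Flows with a marked unit Killing spinor thus correspond exactly to pairs $(Z_{(1)},n)$ obeying \eqref{D}. For fixed $n$, \eqref{D} is the vanishing of the $SO(5)$ moment map of $X\wedge n+B\in so(6,\mathbb{C})$. By the Kempf--Ness theorem \cite{KN}, the zero set modulo $SO(5)$ is the affine quotient of $so(6,\mathbb{C})$ by $SO(5,\mathbb{C})$. The invariant ring is freely generated by the three Casimirs of $X\wedge n+B$ and the two Casimirs of $B$ \cite{Knop}. Modulo gauge transformations, the marked flows are therefore parametrized by $\mathbb{C}^5$. One of the ten real parameters is the overall scale of the flow.

\subsection{Number of unbroken supersymmetries}
Choose the frame so that $\alpha=\mathbb{I}_3+O(\varrho^2)$. Then \eqref{tops} gives $\beta=\varrho\beta_0+\varrho^2\,\ol{\cof\beta_0}+O(\varrho^3)$. The columns of $Y$ at second order are therefore $Y_2\times Y_3$, $\bar Y_3\times Y_1$ and $Y_1\times\bar Y_2$, where $Y_i$ are the first-order columns. In covariant form,
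\begin{equation}
Z_{(2)}=*\left(\tfrac12Z_{(1)}\wedge Z_{(1)}-2i\,(Z_{(1)}n)\wedge n\wedge Q\right).
\end{equation}

The second-order field equations have exponents $-1$ and $-2$ at the vacuum. The difference of two distinct solutions therefore cannot be $O(\varrho^3)$. Hence the flows $(Z_{(1)},n)$ and $(Z_{(1)},n')$ are the same solution if and only if they have the same $Z_{(2)}$.

Let $K\subset\mathbb{R}^6$ be the space of limiting values of the Killing spinors, so that $N=\dim K$. We have shown that the unit vectors of $K$ are exactly those $n$ which obey \eqref{D} and for which
\begin{equation}
Pn\wedge n\wedge Q\qquad\textrm{and}\qquad Qn\wedge n\wedge Q\label{E}
\end{equation}
take the same values as for the marked spinor. We now solve these conditions.

\subsubsection*{Flows with $N\geq2$}
Let $n_1,n_2\in K$ be orthonormal. Write $P=p\,n_1\wedge n_2+P_1\wedge n_1+P_2\wedge n_2+P_4$, with $P_1$, $P_2$ and $P_4$ supported on the orthogonal $\mathbb{R}^4$. Put $P_+=P_1+iP_2$, and decompose $Q$ in the same way. Insert $n=\cos\vartheta\,n_1+\sin\vartheta\,n_2$ and compare Fourier modes. Constancy of \eqref{E} is equivalent to
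\begin{equation}
P_+\wedge Q_+=0,\qquad P_+\wedge Q_4=Q_+\wedge Q_4=0 .\label{N2a}
\end{equation}
Given this, \eqref{D} is equivalent to
\begin{equation}
[P_4,Q_4]=0,\qquad (P_4+ip)Q_+=(Q_4+iq)P_+ .\label{N2b}
\end{equation}
So $N\geq2$ if and only if \eqref{N2a} and \eqref{N2b} hold for some plane through the marked vector. The $SO(3)$ flows of \cite{KS} have $p=q=0$, $P_4=Q_4=0$ and all $P_i,Q_i$ parallel.

If $P_+$ or $Q_+$ is non-zero, \eqref{N2a} confines $Q$ to four dimensions. Hence if $Q$ is invertible and $N\geq2$, then $P_+=Q_+=0$ and $n$ is an eigenvector of $Q^2$. A flow with $Q$ invertible and $Q^2n$ not parallel to $n$ thus has exactly $N=1$. These conditions are open, and they hold for $P=0$ and generic $Q$, which obeys \eqref{D}. So there is a ten-parameter family of $N=1$ flows.

\subsubsection*{Flows with $N\geq3$}
Let $C=\frac12*(Q\wedge Q)$. The second form in \eqref{E} is $*(\pi_nC\pi_n)$, so $C_0=\pi_nC\pi_n$ is the same for all unit $n\in K$. The two-form $C-C_0$ is divisible by three independent vectors, so it vanishes. Hence $C$ annihilates $K$, and $Q$ cannot have rank six. Three cases remain.

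(i) $Q=0$. All conditions hold for every $n$, so $N=6$.

(ii) $Q$ has rank four. Then $K$ lies in its range $U$. Let $P'$ be the block of $P$ that maps $U$ to $U^\perp$. Constancy of $P'n\wedge n\wedge Q$ requires $P'n=0$ on $K$. Then \eqref{D} gives $P'Q\pi_n=0$ for all unit $n\in K$, so $P'=0$.

Identify $U$ with the quaternions and write $Pn=p_Ln+np_R$ and $Qn=q_Ln+nq_R$, with imaginary coefficients. Put $\hat p=np_R\bar n$ and $\hat q=nq_R\bar n$. In the basis $un$ of $n^\perp$, with $u$ imaginary, $Pn$ is the vector $p_L+\hat p$ and $\pi_nP\pi_n$ is the cross product with $p_L-\hat p$. So \eqref{D} and the first condition in \eqref{E} become
\begin{equation}
p_L\times\hat q=q_L\times\hat p,\qquad q_L\cdot\hat p-p_L\cdot\hat q=\textrm{constant}.\label{quat}
\end{equation}
The space $K$ contains a hyperplane $\{un_0\}$ of $U$. On it $\hat p=2(u\cdot p_0)u-p_0$ with $p_0=n_0p_R\bar n_0$, and similarly for $\hat q$. The first equation says that
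\begin{equation}
[(u\cdot q_0)p_L-(u\cdot p_0)q_L]\times u
\end{equation}
is independent of the unit vector $u$. This vector is orthogonal to every $u$, so it vanishes. The linear map in brackets is then a multiple of the identity. Its rank is at most two, so it is zero, which means
\begin{equation}
p_L\otimes q_R=q_L\otimes p_R .
\end{equation}
Conversely, this implies \eqref{quat} for all $n\in U$, so $K=U$ and $N=4$. If $q_L$ and $q_R$ are both non-zero, then $P|_U$ is a multiple of $Q$. Otherwise $P|_U$ and $Q$ are both self-dual or both anti-self-dual.

(iii) $Q=q\,n_2\wedge n_1$ has rank two, with plane $\Pi$. There is a unit vector $n\in K\cap\Pi^\perp$. At this vector \eqref{D} gives $\pi_n[P,Q]\pi_n=0$. After a rotation in $\Pi$, this means
\begin{equation}
P=p\,n_1\wedge n_2+m\,n\wedge n_1+P_4,\qquad [P,Q]=qm\,n_2\wedge n ,
\end{equation}
with $P_4$ supported on $\Pi^\perp$.

Suppose that $m\neq0$. Take a unit vector $k=k_1n_1+u$ in $K$ that is orthogonal to $n$ and $n_2$. Equation \eqref{D} at $k$ requires $k_1\neq0$ and $P_4u=m(\frac1{2k_1}-k_1)n$. Comparing \eqref{E} at $k$ and $n$ gives $P_4n=-\frac m{2k_1}u$. Since $|u|^2=1-k_1^2$, antisymmetry of $P_4$ gives $mk_1=0$, a contradiction.

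So $m=0$. For a unit vector $k\in K$ with component $u$ in $\Pi^\perp$, the conditions say that $Qk\wedge P_4u=0$ and that $P_4u\wedge u$ is a constant two-form. If this form were non-zero, $K$ would lie in its plane. Hence it vanishes, and $K=\Pi\oplus\ker P_4$ has dimension four or six.

We have now found every flow with $N>2$.
\begin{itemize}
\item $N=6$ if and only if $Z_{(1)}$ is real or is a complex multiple of some $n_1\wedge n_2$.
\item Otherwise, $N=4$ if and only if $Z_{(1)}=Z_U+p\,n_5\wedge n_6$, where $p$ is real and both $n$ and $Z_U$ lie in the space $U$ orthogonal to $n_5,n_6$, with $Z_U$ either real up to a phase or (anti-)self-dual.
\item $N=3$ and $N=5$ do not occur.
\end{itemize}
Except in the (anti-)self-dual case, $Z_{(1)}$ can be made block diagonal with $K$ containing one of the blocks. The next two subsections therefore give all these flows explicitly.

\subsection{Solutions with $SO(2)\times SO(2)\times SO(2)$ symmetry}
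Take $\alpha$ and $\beta$ diagonal, with complex entries that we now call $\alpha_i$ and $\beta_i$. Then $\Lambda=0$. Let $(i,j,k)$ be a permutation of $(1,2,3)$, and define
\begin{equation}
u=e^A\big(\alpha_1\alpha_2\alpha_3-\ol{\beta_1\beta_2\beta_3}\big),\qquad
\zeta_i=e^A\big(\beta_i\alpha_j\alpha_k-\ol{\alpha_i\beta_j\beta_k}\big).
\end{equation}
Using $|\alpha_i|^2-|\beta_i|^2=1$ and the reality of $\mc{W}$, we find from \eqref{tops} that $u$ is real, $u'=e^A$ and $\zeta_i'=0$. Multiplying out the definitions gives
\begin{eqnarray}
e^{2A}(|\alpha_i|^2+|\beta_i|^2)&=&u^2+|\zeta_i|^2-|\zeta_j|^2-|\zeta_k|^2\equiv M_i,\nonumber\\
e^{2A}\bar\alpha_i\beta_i&=&u\zeta_i+\ol{\zeta_j\zeta_k}\equiv\nu_i .
\end{eqnarray}
The general solution is therefore
\begin{equation}
e^{4A}=M_i^2-4|\nu_i|^2,\qquad \frac{\beta_i}{\alpha_i}=\frac{2\nu_i}{M_i+e^{2A}},\qquad dr=e^{-A}du .\label{abelian}
\end{equation}
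The diagonal entries of $Y$ are $\beta_1/\alpha_1$, $\ol{\beta_2/\alpha_2}$ and $\ol{\beta_3/\alpha_3}$, so the leading data $(\zeta_1,\bar\zeta_2,\bar\zeta_3)$ are arbitrary.

This family lies in the STU sector, where the flow of the symplectic section is known to be linear \cite{DG}. It contains the $N=6$ flows of \cite{KS} and the flows of \cite{PW,PTW}. The phases were set to zero in the three-scalar solution of \cite{KS}, but they are allowed if only two of the six spinors are kept. The potential is $V=-\sum_i\cosh2\varphi_i$ \cite{KS}. It is bounded above, so all these singularities pass the criterion of \cite{Gubser}.

We can now answer the question left open in \cite{KS}. Suppose that $Z$ is real at even one point of a supersymmetric wall. A gauge transformation makes it block diagonal there. On real block-diagonal matrices $w=c_1c_2c_3+s_1s_2s_3$ is convex and proper, with its minimum at $Z=0$. The gradient line through our point is therefore an RG flow with $Q=0$, and it has $N=6$.

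Its six Killing spinors span the whole eigenspace of the gravitino equation with $A'=w$, and their multiples by $i$ span the one with $A'=-w$. After reversing $r$ if necessary, the spinor of the given wall is one of them. By uniqueness for \eqref{flow}, the two walls coincide. So every supersymmetric wall without pseudoscalars is a real solution \eqref{abelian} and has $N=6$.

\subsection{Solutions with $SU(2)$ symmetry}
For self-dual $Z_U$ we take
\begin{equation}
a_1=\frac{c_+m_++c_-m_-}{\sqrt2},\qquad a_2=\frac{c_+m_+-c_-m_-}{i\sqrt2},\qquad a_3=(0,0,c_3).
\end{equation}
The $b_i$ are given by the same formulas with $c_\pm\to e^{i\delta}s_\pm$ and $c_3\to s_3$, where $\delta$ is constant. The constraints hold, $\lambda_2=-\frac i2e^{\varphi_3}(s_+^2-s_-^2)$ and $\lambda_3=0$. Equation \eqref{tops} reduces to
\begin{equation}
\varphi_\pm'=-e^{\varphi_3}s_\pm c_\pm,\qquad \varphi_3'=-s_3-\tfrac12e^{\varphi_3}(s_+^2+s_-^2),\qquad A'=c_3+\tfrac12e^{\varphi_3}(s_+^2+s_-^2).
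\end{equation}
Define $u$ by $u'=e^{\varphi_3}u$. The first equations give $\tanh\varphi_\pm\propto1/u$. The other two become
\begin{equation}
\frac{d(A-\varphi_3)}{d\ln u}=1+s_+^2+s_-^2,\qquad \frac{d\,e^{A+\varphi_3}}{du}=\frac{e^{A-\varphi_3}}{u}.
\end{equation}
The solution is
\begin{eqnarray}
&&ds^2=FH\,dx^2_{1,2}+\frac{F}{H}\frac{du^2}{u^2},\qquad \tanh\varphi_\pm=\frac{\zeta_\pm}{u},\qquad e^{2\varphi_3}=\frac HF,\nonumber\\
&&F=\frac{\sqrt{(u^2-\zeta_+^2)(u^2-\zeta_-^2)}}{u},\qquad H=u+2p+\int_u^\infty\Big(1-\frac{F(t)}{t}\Big)dt ,\label{N4sol}
\end{eqnarray}
with constants $\zeta_+\geq\zeta_-\geq0$ and $p\in\mathbb{R}$.

Its leading data are $p\,\tilde e_3\wedge e_3$ together with
\begin{equation}
Z_U=e^{i\delta}\left[\tfrac{\zeta_++\zeta_-}2(\tilde e_1\wedge e_1+\tilde e_2\wedge e_2)-i\,\tfrac{\zeta_+-\zeta_-}2(\tilde e_1\wedge e_2-\tilde e_2\wedge e_1)\right].
\end{equation}
Every complex three-vector is a phase times $a+ib$ with real $a\perp b$ and $|a|\geq|b|$. So every self-dual $Z_U$ can be rotated to this form. The anti-self-dual case follows by reversing the orientations of both $U$ and $U^\perp$. For $\zeta_+>\zeta_-$ the flow has exactly $N=4$, and it is not abelian because $[P,Q]\neq0$.

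From \eqref{Ward}, the potential is
\begin{equation}
V=-3-2(s_+^2+s_-^2+s_3^2)+\tfrac12e^{2\varphi_3}(s_+^2-s_-^2)^2 .
\end{equation}
The function $H$ is increasing, and for $\zeta_+>\zeta_-$ there are three cases.
\begin{itemize}
\item $H(\zeta_+)<0$: the flow ends at the zero of $H$, with $\varphi_3\to-\infty$ and $\varphi_\pm$ finite. Then $V\to-\infty$.
\item $H(\zeta_+)=0$: with $\varepsilon=(u-\zeta_+)/\zeta_+$, we have $s_+^2\sim1/(2\varepsilon)$ and $e^{2\varphi_3}\sim2\varepsilon/3$. Then $V\sim-5/(3\varepsilon)\to-\infty$.
\item $H(\zeta_+)>0$: the last term in $V$ grows like $\varepsilon^{-5/2}$ and dominates. Then $V\to+\infty$.
\end{itemize}
The singularity is thus acceptable in the sense of \cite{Gubser} exactly when $H(\zeta_+)\leq0$. For $\zeta_-=0$ this reads $p\leq-\pi\zeta_+/4$. In contrast, the non-abelian flows found in \cite{KS} all fail this criterion.

\subsection{Solutions interpolating between vacua}
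Consider a non-constant supersymmetric wall whose scalars converge as $r\to\pm\infty$. The function $w$ is bounded and $w'=-|\nabla w|^2$, so both limits are supersymmetric vacua. The limiting values of $w$ therefore lie in $\{\pm1,\pm\sqrt2\}$, and $w$ decreases from the first to the second.

The value $w=1$ cannot occur at $r=-\infty$, since $Z'\approx-Z$ there. By reflection of $r$, the value $w=-1$ cannot occur at $r=+\infty$. After reversing $r$ if necessary, the wall therefore starts at the $N=1$ vacuum with $w=\sqrt2$.

We linearize \eqref{tops} about that vacuum. The frames obeying \eqref{ortho} form a 27-dimensional manifold. Modulo $U(1)\times U(2)$ it is a coadjoint orbit of $SU(3,3)$. The six conditions $\im\alpha\alpha^\dagger=\im\beta\beta^\dagger=0$ are the moment map of $SO(3)\times SO(3)$ on this orbit. They are independent at the vacuum, because this group acts locally freely there. Imposing $\im\mc{W}=0$ and dividing by $SO(3)\times SO(3)\times U(2)$ leaves $27-6-1-10=10$ dimensions.

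We now exhibit ten independent modes proportional to $e^{\sigma wr}$.
\begin{itemize}
\item On \eqref{slice}, the Hessian of $w$ is $\left(\begin{smallmatrix}-\sqrt2&-2\\-2&\sqrt2\end{smallmatrix}\right)$. This gives $\sigma=\pm\sqrt3$.
\item Multiplying these two variations of $(\alpha,\beta)$ by $i$ preserves the linearized constraints. At the vacuum $\delta w=0$, so \eqref{tops} makes $\frac d{dr}+w$ act antilinearly on them. This gives $\sigma=-2\mp\sqrt3$.
\item The variations $\delta\beta_1=z_1m_-$, $\delta\beta_2=z_2m_+$ obey $z_{1,2}'=-wz_{1,2}$. This gives $\sigma=-1$ four times.
\item The variation
\begin{eqnarray}
&&\delta\alpha_1=\delta\alpha_2=(0,0,z),\qquad \delta\alpha_3=(2z,0,0),\nonumber\\
&&\delta\beta_1=-\delta\beta_2=(0,0,i\sqrt3z),\qquad \delta\beta_3=(0,-2i\sqrt3z,0)
\end{eqnarray}
preserves the constraints, has $\delta\Lambda=0$, and obeys $z'=-w(z+\frac12\bar z)$. This gives $\sigma=-\frac12$ and $\sigma=-\frac32$.
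\end{itemize}
None of the exponents vanishes, so these modes are independent of the gauge directions and exhaust the ten dimensions. As a check, the masses $\sigma(\sigma+3)$ are $3\pm3\sqrt3$, $1\pm\sqrt3$, $-2$, $-\frac54$ and $-\frac94$. All of them appear in the spectrum of \cite{FPW}.

The fixed point is hyperbolic, and only $\sigma=\sqrt3$ is positive. Its unstable manifold is therefore a curve, and this curve lies in the invariant surface \eqref{slice}. With $c=c_1$ and $t=\tanh\varphi_3$, \eqref{FPWflow} reads
\begin{equation}
c'=c_3(c^2-1)(ct-1),\qquad t'=\frac{c^2-1-2ct}{2c_3}.
\end{equation}
The unstable eigenvector is $(2,\sqrt6-\sqrt2)$. So the two branches of the curve enter the regions
\begin{equation}
D_-=\Big\{c>1,\ \frac{c^2-1}{2c}<t<\frac1c\Big\},\qquad D_+=\Big\{\frac1c<t<\frac{c^2-1}{2c}\Big\}.
\end{equation}
Both variables decrease in $D_-$ and increase in $D_+$. On the two nullclines the flow points into these regions, so both regions are forward invariant.

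The branch in $D_-$ converges to the only available equilibrium, $c=1$ and $t=0$, which is the $N=6$ vacuum. On the branch in $D_+$, $c$ increases from $\sqrt3$, so it approaches neither vacuum. This proves that the flow found numerically in \cite{FPW} exists, and that it is the only supersymmetric wall between vacua in the full theory.

\section{Conclusions and discussions}\label{conclusion}
We have shown that one Killing spinor confines a flat wall of $N=6$ supergravity with $SO(6)$ gauge group to an $SU(3,3)$ sector, where it obeys the matrix equations \eqref{tops}. There are exactly two supersymmetric vacua and one supersymmetric wall between them. Within this supergravity, the $N=1$ fixed point of \cite{FPW} is thus the only supersymmetric conformal endpoint of a flow from the ABJM theory.

The marked flows from the $N=6$ vacuum fill out $\mathbb{C}^5$, and their supersymmetry is read off from \eqref{D} and \eqref{E}. Those with $N>2$ are all given by \eqref{abelian} and \eqref{N4sol}. The second family provides non-abelian flows with acceptable singularities.

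The $N=1$ flows and the remaining $N=2$ flows are determined here by \eqref{tops} and their convergent expansions. We have not integrated them in closed form or classified their singularities. We have also not considered non-supersymmetric vacua or solutions with vector fields. The splitting \eqref{split} uses only the algebraic condition $\mu=0$, so it may help with the Janus solutions left open in \cite{KS}. It would also be useful to uplift \eqref{N4sol} and to understand the threshold $H(\zeta_+)=0$ in terms of branes.

\end{document}
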